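\documentclass[11pt,a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Defo}{\operatorname{Def}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Local rigidity of hyperbolic cone-3-manifolds with cone-angles beyond $2\pi$}
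\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed hyperbolic cone-3-manifold is locally parametrized by its cone-angles if the edges ending at vertices have cone-angle less than $2\pi$ and each closed singular geodesic, of cone-angle $\alpha$, has a tube of radius $R$ with $(2\pi/\alpha)^2+2\sinh^2R\geq 1$. For closed cone-manifolds this contains the local rigidity theorems of Wei{\ss}, Montcouquiol and Hodgson--Kerckhoff, and it allows cone-angles larger than $2\pi$ for every $R>0$. Without the inequality we bound the dimension of the space of infinitesimal deformations. Along edges ending at vertices the bound $2\pi$ is shown to be optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed, connected, oriented hyperbolic cone-3-manifold. Thus a small ball about any point is a hyperbolic cone over a spherical cone-surface homeomorphic to $S^2$, the {\em link} of the point. We write $\Sigma$ for the singular locus and $M=X\setminus\Sigma$ for the smooth part. The graph $\Sigma$ has edges $\Sigma_1,\ldots,\Sigma_N$ with cone-angles $\alpha_1,\ldots,\alpha_N$, and vertices $v_1,\ldots,v_k$ of valences $m_j\geq3$. An edge is either a {\em closed edge}, i.e.\ a component of $\Sigma$ which is a closed geodesic, or an {\em arc}, whose ends lie at vertices. Closed edges may have cone-angle $2\pi$.

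As in \cite{W13}, let $\Defo(M)$ be the deformation space of hyperbolic structures on $M$, and let $C_{-1}(X,\Sigma)\subset\Defo(M)$ consist of the cone-manifold structures of topological type $(X,\Sigma)$. Local rigidity is the assertion that the vector of cone-angles
$$
\alpha: C_{-1}(X,\Sigma)\rightarrow\R^N_+
$$
is a local homeomorphism at the given structure.

C.D.~Hodgson and S.P.~Kerckhoff \cite{HK98} proved this when there are no vertices and all $\alpha_i\leq2\pi$. H.~Wei{\ss} admitted vertices, first for $\alpha_i\leq\pi$ in \cite{W05} and then for $\alpha_i<2\pi$ in \cite{W13}. The latter result was obtained independently by G.~Montcouquiol \cite{Mo}, building on work with R.~Mazzeo \cite{MM}.

For larger angles rigidity can fail. A.~Casson found an example with vertices, and I.~Izmestiev \cite{Izm} found infinitesimally flexible examples without vertices. On the positive side, Hodgson and Kerckhoff \cite{HK08} proved local rigidity for arbitrary cone-angles, provided that there are no vertices and every edge has a tube of radius at least
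$$
R_0=\operatorname{arctanh}(1/\sqrt3)=\operatorname{arcsinh}(1/\sqrt2)\approx0.658 .
$$
These results say nothing about an edge of angle larger than $2\pi$ whose tube is thinner than $R_0$, or about such an edge in the presence of vertices.

Our aim is to replace the two hypotheses, small angle or wide tube, by a single inequality. For each closed edge $\Sigma_i$ choose $R_i>0$ such that the closed tubes of radii $R_i$ are embedded, disjoint from each other and disjoint from the rest of $\Sigma$.

\begin{thm}[Local Rigidity]\label{main}
Let $X$ be a hyperbolic cone-3-manifold whose arcs have cone-angles less than $2\pi$. Suppose that every closed edge satisfies
\begin{equation}\label{cond}
\Bigl(\frac{2\pi}{\alpha_i}\Bigr)^2+2\sinh^2R_i\;\geq\;1 .
\end{equation}
Then $\alpha: C_{-1}(X,\Sigma)\rightarrow\R^N_+$ is a local homeomorphism at the given structure.
\end{thm}

Inequality \eqref{cond} holds if $\alpha_i\leq2\pi$, and it holds if $R_i\geq R_0$. So the theorems quoted above are its two extreme cases. For $0<R_i<R_0$ it admits all angles up to $2\pi/\sqrt{1-2\sinh^2R_i}$. For example, cone-angle $4\pi$ requires only $R_i\geq0.58$, and radius $\frac12\log3$ admits cone-angles up to $2\sqrt3\,\pi$.

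The proof gives a finer statement. A tube of radius $R$ about a closed edge of cone-angle $\alpha$, length $l$ and twist $t$ has the metric
$$
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,\qquad
(\theta,z)\in\R^2/\langle(\alpha,0),(t,l)\rangle .
$$
For a character $\xi=e^{i(\mu\theta+\nu z)}$ of this torus put
$$
\kappa=\coth R,\qquad p=\mu/\sinh R,\qquad q=\nu/\cosh R .
$$
We call $\xi$ {\em critical} if
\begin{equation}\label{critical}
(\kappa^2-3)\,p^2\;>\;(3-\kappa^{-2})\,q^2+(p^2+q^2)^2 .
\end{equation}
Let $n(X)$ be the total number of critical characters of all the tubes. It is finite, and it vanishes under \eqref{cond}, see Lemma \ref{count}.

\begin{thm}\label{general}
Suppose that the arcs of $X$ have cone-angles less than $2\pi$. The infinitesimal deformations of $X$ which preserve the topological type and the cone-angles form a space of real dimension at most $2n(X)$. If $n(X)=0$, then $\Defo(M)$ is smooth of complex dimension $N+\sum_j(m_j-3)$ near the given structure, and $\alpha$ is a local homeomorphism there.
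\end{thm}

One may ask whether an arc can also be given an angle larger than $2\pi$, by an amount depending on the room around it. The answer is no.

\begin{thm}\label{arcs}
Let $\Sigma\subset S^3$ be the $1$-skeleton of an octahedron. There is a sequence $X_n\in C_{-1}(S^3,\Sigma)$ such that:
\begin{enumerate}
\item the pairs $(X_n,\Sigma)$ converge in the bi-Lipschitz sense;
\item one cone-angle of $X_n$ tends to $2\pi$ from above, and all the others are less than $2\pi$;
\item $\alpha$ is not injective on any neighbourhood of $X_n$.
\end{enumerate}
\end{thm}

The idea of imposing boundary conditions on the tubes and analysing them in Fourier modes comes from \cite{HK08}. The new point is to choose the boundary condition separately in each mode, as a null or negative direction of an explicit $2\times2$ Hermitian form. This makes it possible to use the fact that the meridional frequencies are multiples of $2\pi/\alpha$. We work with a first order equation, which also lets us treat the vertices without computing the asymptotics of harmonic forms. Section \ref{reps} follows the scheme of \cite{W13}. The use of doubled non-convex octahedra in Section \ref{examples} goes back to \cite{Izm}.

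Two questions are not settled here. We do not know whether \eqref{cond} is optimal, even in order of magnitude as $R\to0$. Nor do we obtain global rigidity for cone-angles less than $2\pi$. See \cite{Koj,W07} for angles at most $\pi$, and \cite{LX} for the corresponding problem for convex polyhedra.

\section{Analysis near the singular locus}\label{analysis}

Throughout Sections \ref{analysis}--\ref{reps} the arcs have cone-angles less than $2\pi$. Put $\E=TM\otimes\C$. The products $s\cdot s'$ and $s\times s'$ are extended complex bilinearly, and $\langle\,,\rangle$ denotes the Hermitian $L^2$-product. All frames are orthonormal and positively oriented.

On sections $u=(s,\psi)$ of $\E\oplus\C$ define
\begin{align*}
c(Y)u&=(Y\times s+\psi Y,\,-Y\cdot s),\\
Du&=\sum_jc(e_j)\nabla_{e_j}u=(\curl s+\nabla\psi,\,-\dv s).
\end{align*}
The endomorphism $c(Y)$ is skew-adjoint with square $-|Y|^2$. The operator $D$ is symmetric and elliptic; it is a form of the Hodge-Dirac operator. By the {\em graph norm} we mean $\|u\|+\|Du\|$.

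\subsection{The Hodge-Dirac operator near arcs and vertices}

Statements like the following one are proved in \cite{W05,W13} with the methods of \cite{BS}. We include a direct argument.

\begin{prop}\label{density}
Suppose that $u$ and $Du$ are in $L^2(M)$ and that $u$ vanishes near the closed edges. Then $u$ is a limit in the graph norm of smooth sections with compact support in $M$.
\end{prop}

\begin{proof}
By a Lipschitz partition of unity we may assume that $u$ is supported in a small ball. Away from $\Sigma$ it suffices to mollify. A ball centred on $\Sigma$ is conformal, as in the Poincar\'e model, to a ball in the Euclidean cone over the link. After rescaling frames, the conformal change multiplies $D$ by a bounded function with bounded inverse and adds a bounded endomorphism. We may therefore work on the Euclidean cone, with $u$ supported in $r<1$.

{\em Interior points of arcs.} Use cylindrical coordinates $(r,\theta,z)$, where $\theta\in\R/\alpha\Z$ and $\alpha<2\pi$. Translations in $\theta$ and $z$ commute with $D$. Mollifying in $z$ and expanding in $\theta$, we may assume that $\partial_zu\in L^2$ and that the components of $u$ in the cylindrical frame are proportional to $e^{i\mu\theta}$. Here $\mu=0$ or $|\mu|>1$. Each of the functions $v=\psi\pm is_z$ and $v=s_r\pm is_\theta$ then satisfies
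$$
\partial_rv+\frac{\lambda}{r}\,v=F\in L^2(r\,dr\,dz),
$$
with $\lambda=\pm\mu$ in the first case and $\lambda=1\pm\mu$ in the second. In no case does $\lambda$ lie in $(0,1)$.

If $\lambda\geq1$, then $r^{-\lambda}\notin L^2(r\,dr)$, so $v(r)=\int_0^r(\rho/r)^\lambda F\,d\rho$. If $\lambda\leq0$, then $v(r)=-\int_r^1(\rho/r)^\lambda F\,d\rho$. In both cases the Schwarz inequality gives
$$
\|v(r)\|^2_{L^2(dz)}=o(|\log r|)\qquad(r\to0).
$$
Let $\chi_\varepsilon$ increase from $0$ to $1$ on $[\varepsilon^2,\varepsilon]$, linearly in $\log r$. Then $\int|\nabla\chi_\varepsilon|^2|u|^2\to0$. Hence $\chi_\varepsilon u\to u$ in the graph norm, and we may mollify $\chi_\varepsilon u$.

{\em Vertices.} Let $r$ be the distance to the vertex and $\dot S=\{r=1\}$ the smooth part of the link. Identify the fibres along each ray by parallel transport. Put $\gamma=c(\partial_r)$ and
$$
A=1+\gamma\sum_{j=2,3}c(e_j)\nabla_{e_j}\quad\text{on }\dot S,\qquad\text{so that}\qquad
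D=\gamma\Bigl(\partial_r+\frac{1-A}{r}\Bigr).
$$
From $\nabla_{e_j}\partial_r=e_j$ we get $\gamma A=-A\gamma$. Since $D$ is symmetric, so is $A$. The identity $D^2=\nabla^*\nabla$ on the flat cone gives $A^2-A=\nabla^*\nabla$ on $\dot S$. As in Friedrich's eigenvalue estimate, for $w\in C_c^\infty(\dot S)$ we obtain
$$
\|(A-1)w\|^2\leq2\|\nabla w\|^2=2\langle(A^2-A)w,w\rangle,
$$
which says that $\|Aw\|\geq\|w\|$.

The operator $A$ is essentially selfadjoint. Indeed, let $w,Aw\in L^2(\dot S)$ and let $f\in C_c^\infty(0,\infty)$ be real with $\int f^2\,dr=1$. By the first part of the proof, $f(r)w$ is a graph limit of compactly supported smooth sections $u_n$. Put $w_n=\int fu_n\,dr$. Using $A=r\partial_r+1+r\gamma D$ and integrating by parts in $r$, we see that $w_n\to w$ and $Aw_n\to Aw$. Thus the closure of $A$ is selfadjoint, with spectrum outside $(-1,1)$.

Now $U=ru$ satisfies $U'-AU/r=F$ with $U,F\in L^2(dr;L^2(\dot S))$. Split $U$ and $F$ according to the sign of $A$. Solving the equation on bounded spectral intervals, and using $r^a\notin L^2(0,1)$ for $a\leq-1$, we find
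$$
U_+(r)=-\int_r^1(r/\rho)^AF_+\,d\rho,\qquad U_-(r)=\int_0^r(r/\rho)^AF_-\,d\rho .
$$
Consequently
$$
\frac{\|U(r)\|}{r}\leq\int_r^1\|F\|\,\frac{d\rho}{\rho}+\frac1r\int_0^r\|F\|\,d\rho .
$$
By Hardy's inequalities $u/r\in L^2$. Cutting $u$ off on $\varepsilon\leq r\leq2\varepsilon$ therefore gives an approximation in the graph norm by sections vanishing near the vertex. The first part of the proof applies to these.
\end{proof}

\subsection{A boundary value problem outside the tubes}

Let $W$ be $M$ with the open tubes removed. Near each boundary torus we use the frame
$$
e_1=\partial_r,\qquad e_2=\partial_\theta/\sinh r,\qquad e_3=\partial_z/\cosh r,
$$
and expand the components of a section in the characters $\xi$. On each Fourier mode, $D$ acts as a regular system of ordinary differential operators in $r$. Let $P_n$ be the projection onto the first $n$ modes of each torus, starting with the trivial one. It commutes with $D$. Fix a cut-off function $\chi(r)$, supported in collars of $\partial W$ and equal to $1$ near $\partial W$.

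For each character $\xi$ of each torus choose a vector
\begin{equation}\label{dissip}
\lambda_\xi=(\lambda_2,\lambda_3)\in\C^2\setminus\{0\}\qquad\text{with}\qquad\Im(\lambda_3\bar\lambda_2)\leq0 .
\end{equation}
Let $\D$ be the space of smooth sections $(s,\psi)$ over $W$ which vanish near $\Sigma$ and satisfy on $\partial W$
\begin{equation}\label{bc}
\psi=0,\qquad\text{the $\xi$-th Fourier coefficient of $(s_2,s_3)$ lies in $\C\lambda_\xi$ for all $\xi$.}
\end{equation}
Let $\overline\D$ be its closure in the graph norm. Graph convergence implies $H^1$-convergence of each mode in the collars. So each mode of an element of $\overline\D$ satisfies \eqref{bc}.

\begin{prop}\label{bvp}
The map $D-2i:\overline\D\rightarrow L^2(W)$ is bijective.
\end{prop}

\begin{proof}
Define $\D^\dagger$ like $\D$, with $\bar\lambda_\xi$ in place of $\lambda_\xi$. The outward normal is $-e_1$, and Green's formula reads
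\begin{equation}\label{green}
\langle Du,u'\rangle-\langle u,Du'\rangle
=\int_{\partial W}s_3\bar s_2'-s_2\bar s_3'+s_1\bar\psi'-\psi\bar s_1' .
\end{equation}
When $\psi=0$ on $\partial W$, this gives $\Im\langle Du,u\rangle=\int_{\partial W}\Im(s_3\bar s_2)$. By \eqref{dissip} the right hand side is $\leq0$ on $\D$ and $\geq0$ on $\D^\dagger$. Hence $\|(D-2i)u\|\geq2\|u\|$ on $\overline\D$, and our map is injective with closed range.

Let $u'$ be orthogonal to the range. Then $(D+2i)u'=0$, so each mode of $u'$ is smooth up to $\partial W$. Testing \eqref{green} with single modes $u\in\D$ shows that each mode of $u'$ satisfies the boundary conditions of $\D^\dagger$. Thus $P_n(\chi u')\in\D^\dagger$, and these sections converge to $\chi u'$ in the graph norm. By Proposition \ref{density}, followed by a cut-off, $(1-\chi)u'$ is a graph limit of smooth sections compactly supported in the interior of $W$. So $u'$ lies in the closure of $\D^\dagger$, and
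$$
0\leq\Im\langle Du',u'\rangle=-2\|u'\|^2 .
$$
Therefore $u'=0$.
\end{proof}

\section{A vanishing theorem}\label{vanishing}

As in \cite{HK98}, we identify $\E$ with the bundle of infinitesimal isometries. Its flat connection is
$$
\nabla^\E_Ys=\nabla_Ys+i\,Y\times s .
$$
The parallel sections are the fields $\frac12\curl V+iV$ with $V$ a Killing field, and the form $s\cdot s'$ is parallel.

For an $\E$-valued $1$-form $\omega$ write $\omega_{jm}=\omega(e_j)\cdot e_m$ and
$$
\tr\omega=\sum_j\omega_{jj},\qquad\tau(\omega)=\sum_je_j\times\omega(e_j).
$$
Thus $\tau(\omega)$ records the skew-symmetric part of $\omega$. For exact forms,
\begin{equation}\label{exact}
\tr d^\E s=\dv s,\qquad\tau(d^\E s)=\curl s-2is .
\end{equation}
Define a real $2$-form by $\beta_\omega(Y,Y')=\Im\bigl(\omega(Y)\cdot\overline{\omega(Y')}\bigr)$. The next lemma is a first order version of the Weitzenb\"ock formula used in \cite{HK98,W13}.

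\begin{lemma}\label{weitz}
If $d^\E\omega=0$, then
\begin{align}
\dv\tau(\omega)&=-2i\tr\omega,\label{bianchi}\\
d\beta_\omega&=\bigl(|\omega|^2-|\tau(\omega)|^2-|\tr\omega|^2\bigr)\,d\mathrm{vol}.\label{dbeta}
\end{align}
\end{lemma}

\begin{proof}
Put $C_{km}=\sum_{l,j}\epsilon_{klj}\nabla_l\omega_{jm}$. Since $\omega$ is closed,
$$
C_{km}=-i\sum_{l,j,n}\epsilon_{ljk}\,\epsilon_{lnm}\,\omega_{jn}=i(\omega_{mk}-\delta_{km}\tr\omega).
$$
The trace of $C$ is $\dv\tau(\omega)$, which proves \eqref{bianchi}. Furthermore
$$
*\,d\beta_\omega=\Im\sum C_{km}\bar\omega_{km}=\Re\sum\omega_{mk}\bar\omega_{km}-|\tr\omega|^2,
$$
and $\Re\sum\omega_{mk}\bar\omega_{km}=|\omega|^2-|\tau(\omega)|^2$.
\end{proof}

In Stokes' theorem for \eqref{dbeta} on $W$, the tori contribute the integral of
$$
h(\omega)=\Im\bigl(\omega(e_3)\cdot\overline{\omega(e_2)}\bigr).
$$
We now compute this term for a single mode.

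\begin{lemma}\label{modes}
Let $s=(s_1,s_2,s_3)\,\xi$ on a boundary torus, with $s_j\in\C$, and suppose that $\tau(d^\E s)\cdot e_1=0$ there. Then $2s_1=ps_3-qs_2$, and $h(d^\E s)$ equals
\begin{align*}
H_\xi(s_2,s_3)={}&\kappa|s_2|^2+\kappa^{-1}|s_3|^2+\frac{\kappa+\kappa^{-1}}4\,|ps_3-qs_2|^2\\
&+(2+p^2+q^2)\Im(s_3\bar s_2).
\end{align*}
If $\xi$ is not critical, there is a vector $\lambda_\xi$ satisfying \eqref{dissip} with $H_\xi(\lambda_\xi)\leq0$.
\end{lemma}

\begin{proof}
The principal curvatures of the torus along $e_2,e_3$ are $\kappa,\kappa^{-1}$. Omitting the factor $\xi$, we have
\begin{equation}\label{tangential}
\begin{aligned}
\nabla^\E_{e_2}s&=\bigl(ips_1-\kappa s_2+is_3,\;\; ips_2+\kappa s_1,\;\; ips_3-is_1\bigr),\\
\nabla^\E_{e_3}s&=\bigl(iqs_1-\kappa^{-1}s_3-is_2,\;\; iqs_2+is_1,\;\; iqs_3+\kappa^{-1}s_1\bigr).
\end{aligned}
\end{equation}
Hence $\tau(d^\E s)\cdot e_1=i(ps_3-qs_2-2s_1)$, and multiplying out gives
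\begin{align*}
h(d^\E s)={}&(\kappa+\kappa^{-1})|s_1|^2+\kappa|s_2|^2+\kappa^{-1}|s_3|^2\\
&+2\Im(s_3\bar s_2)+2\Im\bigl(s_1(p\bar s_2+q\bar s_3)\bigr).
\end{align*}
Substituting $2s_1=ps_3-qs_2$ yields the formula for $H_\xi$. The determinant of this Hermitian form is given by
\begin{align*}
4\det H_\xi&=4+(\kappa+\kappa^{-1})(\kappa p^2+\kappa^{-1}q^2)-(2+p^2+q^2)^2\\
&=(\kappa^2-3)p^2-(3-\kappa^{-2})q^2-(p^2+q^2)^2 .
\end{align*}
If $\xi$ is not critical, then $\det H_\xi\leq0$, so $H_\xi(\lambda)\leq0$ for some $\lambda\neq0$. The first three terms of $H_\xi$ have a positive definite sum. This forces $\Im(\lambda_3\bar\lambda_2)<0$.
\end{proof}

\begin{lemma}\label{count}
A tube with $R\geq R_0$ has no critical characters. If $R<R_0$ and $b=\sqrt{1-2\sinh^2R}$, then every critical character satisfies
$$
\frac{2\pi}{\alpha}\leq|\mu|<b,\qquad|\nu|<\frac b2\coth R .
$$
In particular $n(X)$ is finite, and \eqref{cond} implies $n(X)=0$.
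\end{lemma}

\begin{proof}
We have $\kappa^2-3=(1-2\sinh^2R)/\sinh^2R$ and $\kappa^{-2}<1$. So \eqref{critical} implies $R<R_0$ and $p^2+q^2<|p|\,b/\sinh R$. Hence $0<|p|<b/\sinh R$ and $|q|<b/(2\sinh R)$. Finally, $\mu\in\frac{2\pi}\alpha\Z$.
\end{proof}

\begin{rem}
The second bound covers further cases in which \eqref{cond} fails. If $\alpha\leq4\pi$, only $\mu=\pm2\pi/\alpha$ can occur, and then $|\nu|\geq2\pi\dist(t/\alpha,\Z)/l$. So there are no critical characters when $l\coth R\leq4\pi\dist(t/\alpha,\Z)$.
\end{rem}

We next describe the cohomology classes to be considered. Near each edge the infinitesimal rotation about that edge is the parallel section
$$
\sigma=i\sinh r\,e_2+\cosh r\,e_3 .
$$
Let $\dot S_j$ be the smooth part of the link of $v_j$. Near $v_j$ the infinitesimal rotations fixing $v_j$ form a flat real subbundle $\E_j$, and $\E=\E_j\oplus i\E_j$. Let $\K\subset H^1(M;\E)$ be the real subspace of classes $[\omega]$ such that
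\begin{enumerate}
\item $\int\omega\cdot\sigma=0$ along the meridian of every edge;
\item the restriction of $[\omega]$ to each $\dot S_j$ lies in $H^1(\dot S_j;\E_j)$.
\end{enumerate}
The first condition says that the complex rotation angles of the meridians are stationary. The second says that the holonomy of each link keeps a fixed point, to first order. So $\K$ is the space of infinitesimal deformations in Theorem \ref{general}.

The following representatives are variants of the standard forms of \cite{HK98,W05}.

\begin{lemma}\label{standard}
Every class in $\K$ has a smooth representative $\omega$ such that:
\begin{enumerate}
\item near each boundary torus of $W$,
$$
\omega=a\bigl(dz\otimes\sigma-\tfrac12d^\E(\tanh r\;e_1)\bigr),\qquad a\in\C ;
$$
\item near $v_j$, $\omega$ is the pull-back of a compactly supported $\E_j$-valued form on $\dot S_j$;
\item near each arc, $\omega=d\varphi\otimes\sigma$, where $\varphi=\varphi(z)$ is complex valued and constant near the two ends.
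\end{enumerate}
Such a form is in $L^2(W)$, and on $\partial W$ it satisfies $\tau(\omega)\cdot e_1=0$ and $h(\omega)\leq0$.
\end{lemma}

\begin{proof}
Near a closed edge, $\E$ is the sum of $\C\sigma$ and two flat line bundles. The holonomy of these along a longitude has modulus $e^{\pm l}\neq1$, so they have no cohomology. A class with zero meridian period is therefore a multiple of $[dz\otimes\sigma]$.

The meridian of an arc acts by a nontrivial rotation. Its first cohomology, with coefficients in $\E$ or in $\E_j$, is thus detected by $\int\omega\cdot\sigma$. Hence our class is represented on $\dot S_j$ by a compactly supported $\E_j$-valued form $\eta_j$, and it vanishes on a thin tube about each arc. Take any representative $\omega_0$. Write $\omega_0=\eta_j+d^\E f_j$ near $v_j$, and $\omega_0=d^\E f$ along an arc. At each end of the arc $f-f_j$ is parallel, hence a multiple of $\sigma$. For a suitable $\varphi$ the sections $f-\varphi\sigma$ therefore fit together with the $f_j$. We extend the resulting section to $M$ and subtract its differential from $\omega_0$. The same correction near the closed edges gives 1.

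Near a vertex $|\omega|=O(r^{-1})$, so $\omega\in L^2$. On a boundary torus, \eqref{tangential} gives
$$
\omega(e_2)=a\Bigl(0,-\frac12,\frac{i}{2\kappa}\Bigr),\qquad
\omega(e_3)=a\Bigl(0,\frac{i}{2\kappa},1-\frac1{2\kappa^2}\Bigr).
$$
Thus $\omega_{23}=\omega_{32}$ and $h(\omega)=-|a|^2(3-\kappa^{-2})/(4\kappa)\leq0$.
\end{proof}

\begin{thm}\label{vanish}
One has $\dim_\R\K\leq2n(X)$. In particular $\K=0$ if $n(X)=0$.
\end{thm}

\begin{proof}
We choose the boundary conditions \eqref{bc} as follows. For the trivial character let $\lambda_\xi=(i\sinh R,\cosh R)$, the tangential part of $\sigma$. For the other non-critical characters take $\lambda_\xi$ from Lemma \ref{modes}. For critical characters let $\lambda_\xi=(1,0)$. All these vectors satisfy \eqref{dissip}.

Using a basis of $\K$, choose representatives $\omega$ as in Lemma \ref{standard} which depend real linearly on the class. By Proposition \ref{bvp} there is a unique $(s,\psi)\in\overline\D$ with
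$$
(D-2i)(s,\psi)=(-\tau(\omega),\tr\omega).
$$
It is smooth in the interior, and each of its modes is smooth up to $\partial W$. The boundary Fourier coefficients of $s_2$ at the critical characters define a real linear map $\K\to\C^{n(X)}$. We show that this map is injective. So assume that these coefficients vanish, and put $\eta=\omega+d^\E s$.

{\em Step 1: $\eta$ is traceless and symmetric.} By \eqref{exact},
$$
\tau(\eta)=-\nabla\psi,\qquad\tr\eta=-2i\psi .
$$
So \eqref{bianchi} gives $\dv\nabla\psi=4\psi$. For $(s',\psi')\in\D$ the fields $\curl s'$ and $\nabla\psi'$ are $L^2$-orthogonal, since $\psi'=0$ on $\partial W$. Hence
\begin{equation}\label{orth}
\|D(s',\psi')\|^2=\|\curl s'\|^2+\|\dv s'\|^2+\|\nabla\psi'\|^2 .
\end{equation}
It follows that $\psi$ is an $H^1$-limit of functions compactly supported in the interior of $W$. Therefore $\|\nabla\psi\|^2+4\|\psi\|^2=0$. Thus $\psi=0$, $\tau(\eta)=0$ and $\tr\eta=0$.

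{\em Step 2: approximation.} By Proposition \ref{density} and \eqref{orth}, there are smooth vector fields $t_n$, compactly supported in the interior of $W$, such that $(t_n,0)\to((1-\chi)s,0)$ in the graph norm. Put
$$
s^{(n)}=P_n(\chi s)+t_n,\qquad\eta_n=\omega+d^\E s^{(n)} .
$$
The forms $\eta_n$ are closed, smooth up to $\partial W$, and equal to $\omega$ near $\Sigma$. They converge to $\eta$ as distributions in the interior. By \eqref{exact},
$$
\|\tau(\eta_n)\|\to0,\qquad\|\tr\eta_n\|\to0 .
$$
Near $\partial W$ the form $\omega$ is invariant under the torus. So there $\eta_n=P_n\eta$, and hence $\tau(\eta_n)=0$.

{\em Step 3: integration by parts.} Near the arcs $\beta_\omega=0$, because $\omega$ is a multiple of $dz$. Near a vertex, the imaginary part of an infinitesimal rotation is $O(r)$. Together with $|\omega|=O(r^{-1})$ this gives $|\beta_\omega|=O(r^{-1})$. The integral of $\beta_\omega$ over the sphere of radius $r$ about the vertex is therefore $O(r)$. Stokes' theorem and \eqref{dbeta} now yield
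\begin{equation}\label{stokes}
\|\eta_n\|^2=\|\tau(\eta_n)\|^2+\|\tr\eta_n\|^2+\int_{\partial W}h(\eta_n).
\end{equation}

{\em Step 4: the boundary term.} The last integral is a sum over the modes. Since $\tau(\eta_n)\cdot e_1=\tau(\omega)\cdot e_1=0$ on $\partial W$, Lemma \ref{modes} applies to each mode of $s^{(n)}$. A nontrivial, non-critical mode contributes a non-negative multiple of $H_\xi(\lambda_\xi)\leq0$. A critical mode contributes $0$ by assumption.

The trivial mode of $s^{(n)}$ has $s_1=0$ on $\partial W$, by the same lemma. By \eqref{bc} its boundary value is then a multiple of the parallel section $\sigma$, so its tangential derivatives vanish. The trivial mode of $\eta_n$ thus contributes $\int h(\omega)\leq0$.

We conclude from \eqref{stokes} that $\|\eta_n\|\to0$. Hence $\eta=0$, and $\omega$ is exact on the interior of $W$. The inclusion of this interior in $M$ is a homotopy equivalence, so $[\omega]=0$.
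\end{proof}

\section{Cohomology and the variety of representations}\label{reps}

Lift the holonomy to $\rho_0:\pi_1M\to\SL_2(\C)$, and let $\chi_0$ be its character.

\begin{lemma}\label{irred}
The representation $\rho_0$ and its restrictions to the groups $\pi_1\dot S_j$ are irreducible.
\end{lemma}

\begin{proof}
If $\rho_0$ fixed a point at infinity, the gradient of a Busemann function would define a unit vector field on $M$ with divergence $2$. This contradicts the divergence theorem, since the boundary of the $\varepsilon$-neighbourhood of $\Sigma$ has area tending to $0$.

A reducible subgroup of $\SU(2)$ commutes with a circle of rotations. So if the holonomy of $\dot S_j$ were reducible, the link would carry a nonzero Killing field. Near each cone-point this field must be a rotation about that point, because the cone-angle is less than $2\pi$. Its other zeros are centres of rotation too. The Poincar\'e--Hopf theorem gives $m_j\leq2$, a contradiction.
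\end{proof}

For representations near $\rho_0$, let $\theta_i$ be the complex rotation angle of the meridian of $\Sigma_i$, with $\theta_i(\rho_0)=\alpha_i$. For an arc, $\theta_i$ is determined by the trace. For a closed edge it is measured about the axis of a longitude, which remains loxodromic. This also makes sense if $\alpha_i\in2\pi\Z$. The functions $\theta_i$ are holomorphic, and $d\theta_i([\omega])$ is a nonzero constant times the meridian period of $\omega\cdot\sigma$.

The group $\pi_1\dot S_j$ is free of rank $m_j-1$. By Lemma \ref{irred}, its character variety is near $\chi_0|_{\dot S_j}$ a complex manifold of dimension $3m_j-6$. The unitary characters form a totally real analytic submanifold of real dimension $3m_j-6$, with tangent space $H^1(\dot S_j;\E_j)$.

The rotation angles at the $m_j$ cone-points have independent differentials on this submanifold. Indeed, the cokernel of the restriction from $H^1(\dot S_j;\E_j)$ to the boundary circles is dual to $H^0(\dot S_j;\E_j)=0$. Complete these angles to real analytic coordinates by functions $\zeta_j=(\zeta_{j,1},\ldots,\zeta_{j,2m_j-6})$, and extend holomorphically. A nearby character of $\pi_1\dot S_j$ is then unitary if and only if the angles and $\zeta_j$ are real.

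Put $d=N+\sum_j(m_j-3)$. Near $\chi_0$ in the character variety of $M$ consider the map
$$
\Phi=(\theta_1,\ldots,\theta_N,\Im\zeta_1,\ldots,\Im\zeta_k),
$$
which takes values in $\C^N\times\prod_j\R^{2m_j-6}\cong\R^{2d}$.

\begin{prop}\label{chart}
If $n(X)=0$, then $\chi_0$ is a smooth point of the character variety of $M$, of complex dimension $d$, and $\Phi$ is a local diffeomorphism at $\chi_0$.
\end{prop}

\begin{proof}
The kernel of $d\Phi:H^1(M;\E)\to\R^{2d}$ is $\K$, which vanishes by Theorem \ref{vanish}. Hence $\dim_\C H^1(M;\E)\leq d$.

For the opposite bound we use Thurston's dimension estimate \cite[Proposition 3.2.1]{CS}. Let $\bar M$ be a compact orientable $3$-manifold with $T$ boundary tori. Let $\rho_0$ be an irreducible representation which maps no boundary torus group into $\{\pm1\}$. The estimate says that each component of the representation variety through $\rho_0$ has dimension at least $T-3\chi(\bar M)+3$.

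We apply this to a compact core of $M$. There $T$ is the number of closed edges. The number of arcs is $N-T=\frac12\sum_jm_j$, and $\chi(\bar M)=\chi(\Sigma)=k-(N-T)$. Hence $T-3\chi(\bar M)=d$.

The Zariski tangent space at $\rho_0$ is contained in the space of cocycles, which has dimension $\dim_\C H^1(M;\E)+3\leq d+3$. So $\rho_0$ is a smooth point and equality holds. The group $\mathrm{PSL}_2(\C)$ acts freely and properly on irreducible representations. Thus $\chi_0$ is a smooth point with tangent space $H^1(M;\E)$, and $d\Phi$ is an isomorphism.
\end{proof}

We can now prove the rigidity statements.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
The dimension bound is Theorem \ref{vanish}. Suppose that $n(X)=0$. By the Ehresmann--Thurston theorem, holonomy identifies a neighbourhood of the given structure in $\Defo(M)$ with a neighbourhood of $\chi_0$. It is therefore smooth of dimension $d$.

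Under this identification $C_{-1}(X,\Sigma)$ corresponds to the characters for which every $\theta_i$ is real and every restriction to a link is unitary, and $\theta_i$ is then the cone-angle. This standard description concerns each component of $\Sigma$ separately. See \cite[\S4]{W13} and \cite{Mo} for components with vertices, and \cite{HK08} for closed edges of arbitrary angle. Thus $C_{-1}(X,\Sigma)$ is locally $\Phi^{-1}(\R^N\times\{0\})$, and $\Phi=(\alpha,0)$ on it. By Proposition \ref{chart}, $\alpha$ is a local homeomorphism. This proves Theorem \ref{general}, and Theorem \ref{main} follows from Lemma \ref{count}.
\end{proof}

\section{Large cone-angles along arcs}\label{examples}

We prove Theorem \ref{arcs} by bending the base of a pyramid. We use the infinitesimal Stoker theorem of \cite{MM}: an infinitesimal deformation of a compact convex hyperbolic polyhedron which preserves the combinatorics and the dihedral angles is trivial.

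Let $o$ be a point of a plane $\Pi\subset\mathbb H^3$. Choose $p_1,\ldots,p_4\in\Pi$ at a common distance $\ell$ from $o$, in the directions $0,\pi/3,\pi,-\pi/3$. They span a convex quadrilateral with $o$ in its interior. Let $P$ be a pyramid over it, with apex $p_0$.

Consider octahedra with faces $p_0p_ip_{i+1}$ and $vp_ip_{i+1}$, whose vertices are close to $p_0,\ldots,p_4$ and $v=o$. Up to isometry they form a manifold of dimension $12$. Choose coordinates $(x,y)\in\Pi\times\R^{10}$ on it such that $(x,0)$ is $P$ with the additional vertex $v=x$.

Let $\Theta(x,y)\in\R^{8}\times\R^4$ be the vector of exterior dihedral angles. Its last four components belong to the edges $vp_i$. The value $\Theta_0=\Theta(x,0)$ does not depend on $x$. Let $u_i(x)$ be the unit vector at $x$ pointing to $p_i$, and define
$$
G_x:\R^8\times\R^4\to T_x\Pi,\qquad G_x(\vartheta,w)=\sum_iw_iu_i(x).
$$

\begin{lemma}\label{linear}
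The map $L_x=\partial_y\Theta(x,0)$ is an isomorphism from $\R^{10}$ onto $\ker G_x$.
\end{lemma}

\begin{proof}
Let $(\vartheta,w)$ be in the image of $L_x$. To first order, the unit normals at $v$ of the two faces meeting along $vp_i$ differ by $w_i\,u_i\times n$, where $n$ is normal to $\Pi$. These differences sum to zero, so $G_xL_x=0$.

If $L_xy=0$, the four faces at $v$ stay coplanar to first order. Then $y$ induces an infinitesimal deformation of $P$ with fixed dihedral angles, which is trivial. Since $v$ also stays in the plane of the base, $y=0$. Finally, $\dim\ker G_x=10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}]
As $t\to0$, the maps
$$
\Psi_t(x,y)=t^{-1}\bigl(\Theta(x,ty)-\Theta_0\bigr)
$$
converge to $\Psi_0(x,y)=L_xy$, in $C^1$ on compact sets. We compute the Jacobian of $\Psi_0$ at a point $(o,y)$ with $L_oy=(\vartheta,w)$. By Lemma \ref{linear}, $\partial_y\Psi_0=L_o$ is a fixed isomorphism onto $\ker G_o$. Differentiating $G_x\Psi_0(x,y)=0$ and using $u_i=-\nabla\dist(\cdot,p_i)$, we obtain
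$$
G_o\circ\partial_x\Psi_0=\operatorname{Hess}_o\sum_iw_i\dist(\cdot,p_i)=\coth\ell\,\sum_iw_i(1-u_i\otimes u_i).
$$
So the Jacobian is the determinant of this $2\times2$ matrix times a nonzero constant.

For $s\in[\frac12,\frac78]$ take $w(s)=(-s,1,1-s,1)$. Then $\sum_iw_i(s)u_i(o)=0$, so there is a path $y(s)$ with $L_oy(s)=(0,w(s))$. The matrix above is
$$
\coth\ell\begin{pmatrix}3/2&0\\0&3/2-2s\end{pmatrix}.
$$
Its determinant is positive at $s=\frac12$ and negative at $s=\frac78$.

Fix a small $t>0$. The Jacobian of $\Theta$ then has opposite signs at the ends of the path $s\mapsto(o,ty(s))$. If $\Theta$ were injective near every point of this path, its local degree would be constant along it. Hence there is an octahedron $P_t$ on the path near which $\Theta$ is not injective. Its exterior angles at the edges $vp_i$ are $tw_i(s)+O(t^2)$. Exactly one of these is negative, and the other eight exterior angles are close to those of $P$.

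Let $X_n$ be the double of $P_{t_n}$, where $t_n\to0$. Assertions 1 and 2 hold, the limit being the double of $P$ with its base subdivided at $o$. Arbitrarily close to $P_{t_n}$ there are pairs of non-congruent octahedra with equal dihedral angles, and their doubles have equal cone-angles. These doubles are distinct points of $C_{-1}(S^3,\Sigma)$, because the six vertices of an octahedron are recovered from the holonomy of its double as the fixed points of the six link groups. This proves assertion 3.
\end{proof}

\begin{thebibliography}{HK08}

\bibitem[BS]{BS} J.~Br\"uning, R.~Seeley, {\em An index theorem for first order regular singular operators}, Amer. J. Math. 110 (1988), 659--714.

\bibitem[CS]{CS} M.~Culler, P.B.~Shalen, {\em Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem[HK98]{HK98} C.D.~Hodgson, S.P.~Kerckhoff, {\em Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998), 1--59.

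\bibitem[HK08]{HK08} C.D.~Hodgson, S.P.~Kerckhoff, {\em The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008), 1033--1090.

\bibitem[Izm]{Izm} I.~Izmestiev, {\em Examples of infinitesimally flexible 3-dimensional hyperbolic cone-manifolds}, J. Math. Soc. Japan 63 (2011), 581--598.

\bibitem[Koj]{Koj} S.~Kojima, {\em Deformations of hyperbolic 3-cone-manifolds}, J. Differential Geom. 49 (1998), 469--516.

\bibitem[LX]{LX} S.~Li, X.~Xiang, {\em Global dihedral rigidity of compact convex polyhedra in hyperbolic three-space}, arXiv:2612.26694.

\bibitem[MM]{MM} R.~Mazzeo, G.~Montcouquiol, {\em Infinitesimal rigidity of cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra}, J. Differential Geom. 87 (2011), 525--576.

\bibitem[Mo]{Mo} G.~Montcouquiol, {\em Deformations of hyperbolic convex polyhedra and cone-3-manifolds}, Geom. Dedicata 166 (2013), 163--183.

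\bibitem[W05]{W05} H.~Wei{\ss}, {\em Local rigidity of 3-dimensional cone-manifolds}, J. Differential Geom. 71 (2005), 437--506.

\bibitem[W07]{W07} H.~Wei{\ss}, {\em Global rigidity of 3-dimensional cone-manifolds}, J. Differential Geom. 76 (2007), 495--523.

\bibitem[W13]{W13} H.~Wei{\ss}, {\em The deformation theory of hyperbolic cone-3-manifolds with cone-angles less than $2\pi$}, Geom. Topol. 17 (2013), 329--367; arXiv:0904.4568.

\end{thebibliography}

\end{document}
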